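# Strong Feller property from the resolvent, and Brownian motions with Robin boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Markov semigroup is strong Feller if and only if its resolvent is strong Feller and it has transition densities. For symmetric or analytic semigroups the densities come for free, so the two strong Feller properties are equivalent. No heat kernel bound is needed. As an application, we determine exactly when a Brownian motion with Robin boundary condition is strong Feller on a planar domain with locally Jordan boundary. We also give a necessary and sufficient condition for compactness of the Robin embedding on an arbitrary open set.

## 1 Introduction

Let $D\subset\mathbb R^d$ be a domain, $\sigma$ the $(d-1)$-dimensional Hausdorff measure on $\partial D$, and $\beta\ge0$ a Borel function on $\partial D$. The Robin form is
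$$\mathcal E(f,g)=\frac12\int_D(\nabla f,\nabla g)\,dx+\int_{\partial D}\tilde f\tilde g\,\beta\,d\sigma .$$
Matsuura [Ma] studied this form on unbounded Lipschitz domains, with $\beta$ locally bounded and bounded away from zero. He showed that the associated process is doubly Feller. He deduced that the form domain embeds compactly in $L^2(D)$ when $D$ is *thin at infinity*, that is, when the volume of $D\cap B(x,1)$ tends to $0$ as $|x|\to\infty$.

In his proof, elliptic estimates give the continuity of the resolvent. Two further steps use Gaussian heat kernel bounds on Lipschitz subdomains: starting the process from every point, and passing from the resolvent to the semigroup.

The second step is an instance of a general question. *When does the resolvent strong Feller property (RSF) imply the semigroup strong Feller property (SF)?* Uniform motion on the line has (RSF) but not (SF). The two properties have therefore had separate theories; see [C, CK] for (SF) and [KKT] for (RSF). Schilling and Wang [SW] gave criteria for (SF) when the semigroup is already known to preserve continuous functions.

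The closest earlier work is by Kusuoka, Kuwae and Matsuura [KKM], who pose the question explicitly. They obtain sufficient conditions for semigroups that are analytic on some $L^p$. For Dirichlet forms, their results assume global or local ultracontractivity.

Our main result answers the question completely:
$$\text{(SF)}\iff\text{(RSF) and existence of transition densities}.$$
This holds for every measurable transition function on a separable metric space (Theorem 2.2). For symmetric or analytic semigroups, (RSF) and (SF) are equivalent (Theorem 2.3).

The resolvent is a time average of the semigroup, so what is missing is equicontinuity in time. Our key observation is that the modulus of continuity of $t\mapsto p_t(x,\cdot)$ in total variation is bounded by *the resolvent applied to that same modulus* at an earlier time; see (3.1). Densities make the modulus tend to zero for each fixed $x$. The resolvent then makes this convergence locally uniform.

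We apply the result to the problems in [Ma].

* A local Dirichlet form has a strong Feller diffusion starting from every point if and only if its resolvent satisfies two elementary conditions (Theorem 2.5). The constructions in [AKR, BGS, ST] use $L^p$-regularity, heat kernel bounds, or cutoff functions in the domain of the generator.
* In the plane, the bi-Lipschitz charts of [Ma] can be replaced by homeomorphisms, and (SF) then has an exact criterion (Theorem 2.7). In particular, reflecting Brownian motion is strong Feller on every planar domain with continuous boundary. Its heat kernel may nevertheless fail to be locally bounded at every time (Example 7.3).

By a separate argument, we settle the compactness question that motivated [Ma], for arbitrary open sets and $\beta$ bounded away from zero (Theorem 2.9). The criterion is modelled on that of Molchanov [Mo] and Maz'ya and Shubin [MS] for Schrödinger operators. Sets of finite volume were treated by Arendt and Warma [AW].

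Section 2 states the results, and Sections 3–6 prove them. Section 7 contains two auxiliary lemmas and the example.

**Notation.** $\mathcal B_b(E)$, $C_b(E)$ and $C_c(E)$ denote the bounded measurable, bounded continuous, and compactly supported continuous functions. The total variation norm of a signed measure is $\|\cdot\|$. For a kernel $K$ we write $\mu K=\int K(x,\cdot)\,\mu(dx)$. For a Dirichlet form, $\mathcal E_\alpha=\mathcal E+\alpha(\cdot,\cdot)_{L^2}$, and $\tilde f$ is a quasi-continuous version of $f$. Functions vanish at the cemetery $\Delta$, and $\zeta$ is the lifetime. A *diffusion* is a Hunt process whose paths are continuous on $[0,\zeta)$.

## 2 Framework and main results

A *transition function* on a measurable space $(E,\mathcal B)$ is a family $\{p_t\}_{t>0}$ of sub-Markov kernels such that $p_sp_t=p_{s+t}$ and $(t,x)\mapsto p_t(x,A)$ is measurable for each $A\in\mathcal B$. Its resolvent is $R_\alpha=\int_0^\infty e^{-\alpha t}p_t\,dt$. We assume that $\mathcal B$ is countably generated, and we consider the following condition.

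**(AC)** There is a $\sigma$-finite measure $m$ such that $p_t(x,\cdot)\ll m$ for all $t>0$ and $x\in E$.

The first theorem involves no topology on $E$.

**Theorem 2.1.** *Assume (AC) and fix $\alpha>0$. Let $\mu_n$ be finite positive measures such that $\mu_nR_\alpha(A)$ has a finite limit for every $A\in\mathcal B$. Then $\mu_np_t$ converges in total variation, locally uniformly in $t\in(0,\infty)$. If $\lim_n\mu_nR_\alpha=\mu R_\alpha$ for a finite positive measure $\mu$, then $\lim_n\mu_np_t=\mu p_t$.*

Now let $E$ be a separable metric space with its Borel $\sigma$-field. Property **(SF)** means that $p_t(\mathcal B_b(E))\subset C_b(E)$ for all $t>0$. Property **(RSF)** means that $R_\alpha(\mathcal B_b(E))\subset C_b(E)$ for some $\alpha>0$, and hence for all $\alpha>0$.

**Theorem 2.2.** *The following are equivalent:*

1. *(SF) holds.*
2. *(RSF) and (AC) hold.*
3. *The map $(t,x)\mapsto p_t(x,\cdot)$ is continuous on $(0,\infty)\times E$ in total variation.*

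**Theorem 2.3.** *Let $m$ be a $\sigma$-finite Borel measure on $E$ with full support. Assume one of the following:*

* *(a) $\{p_t\}$ is $m$-symmetric.*
* *(b) For some $q\in[1,\infty)$ there is an analytic semigroup $\{T_t\}$ on $L^q(E,m)$ with $T_tf=p_tf$ a.e. for all $f\in\mathcal B_b(E)\cap L^q(E,m)$.*

*Then (RSF) and (SF) are equivalent.*

**Remark 2.4.** (i) Case (b) includes Hunt processes associated with lower bounded semi-Dirichlet forms. For Hunt processes, the Feller properties of the resolvent and of the semigroup are known to be equivalent. See [KKM, Section 2] for both facts. Under (a) or (b), the doubly Feller property of the resolvent [KKT] therefore coincides with Chung's doubly Feller property [C].

(ii) Theorem 2.1 can be used at a single boundary point. Let $E=D$ be any domain, let $p_t$ be given by a Neumann or Robin heat kernel, and let $a\in\partial D$. If $R_1f(x)$ has a limit as $x\to a$ for every bounded $f$, then $p_t(x,\cdot)$ converges in $L^1(D)$ as $x\to a$.

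Next, let $E$ be locally compact as well, and let $m$ be a Radon measure with full support. Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form on $L^2(E,m)$, with semigroup $\{T_t\}$ and resolvent $\{G_\alpha\}$. Consider two conditions.

**(R.1)** For $\alpha\ge1$ and $f\in\mathcal B_b(E)$ with compact support, $G_\alpha f$ has a continuous version.

**(R.2)** For these versions, $\lim_{\alpha\to\infty}\alpha G_\alpha\varphi(x)=\varphi(x)$ for all $x\in E$ and $\varphi\in C_c(E)$.

**Theorem 2.5.** *(i) Under (R.1) and (R.2), there is a strong Feller transition function on $E$ such that $p_tf=T_tf$ a.e. for all $f\in\mathcal B_b(E)\cap L^2(E,m)$.*

*(ii) Suppose that $\mathcal E$ is local; killing is allowed. Then $(\mathcal E,\mathcal F)$ is associated with a strong Feller diffusion starting from every point of $E$ if and only if (R.1) and (R.2) hold.*

We turn to a domain $D\subset\mathbb R^2$. Let $m$ be Lebesgue measure on $D$, viewed as a measure on $\overline D$. Write $B(r)=B(0,r)$ and $B_+(r)=B(r)\cap\{x_2>0\}$.

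**Condition 2.6.** Each $a\in\partial D$ has an open neighbourhood $W_a$ and a homeomorphism $\Psi_a:B(1)\to W_a$ with $\Psi_a(0)=a$ and $\Psi_a(B_+(1))=W_a\cap D$.

Under this condition, the form $\mathcal E^0(f,g)=\frac12\int_D(\nabla f,\nabla g)\,dx$ with domain $H^1(D)$ is regular on $L^2(\overline D,m)$ (Lemma 7.1). Let $\kappa$ be a Radon measure on $\partial D$ that charges no set of zero $\mathcal E^0$-capacity. Put
$$\mathcal E(f,g)=\mathcal E^0(f,g)+\int\tilde f\tilde g\,d\kappa,\qquad \mathcal F=\{f\in H^1(D):\tilde f\in L^2(\kappa)\}.\tag{2.1}$$
This form is regular and local [FOT, Theorem 6.1.2].

For any associated diffusion, let $\tau_{a,r}$ be the hitting time of $\overline D\setminus B(a,r)$. It is infinite if the process is killed first. Set
$$\delta(a,r)=\operatorname*{ess\,sup}_{x\in D\cap B(a,r)}\big(1-E_x[e^{-\tau_{a,r}}]\big).$$
This number depends only on the form. It is small when the process leaves $B(a,r)$ quickly and alive.

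**Theorem 2.7.** *Assume Condition 2.6. The form (2.1) is associated with a strong Feller diffusion on $\overline D$ if and only if $\lim_{r\to0}\delta(a,r)=0$ for every $a\in\partial D$.*

**Corollary 2.8.** *Suppose that near each boundary point, after a rigid motion, $D$ is the region $\{x_2>\psi(x_1)\}$ for a continuous function $\psi$. Suppose also that there $\kappa\le C\lambda$, where $\lambda$ is the image of Lebesgue measure under $s\mapsto(s,\psi(s))$ and $C$ may depend on the point. Then (2.1) is associated with a strong Feller diffusion on $\overline D$. This includes reflecting Brownian motion ($\kappa=0$).*

Finally, let $D\subset\mathbb R^d$, $d\ge2$, be an arbitrary open set, and let $m$ be Lebesgue measure. Suppose that $\beta\ge\beta_0>0$ $\sigma$-a.e. Put $\kappa=\beta\sigma$, which need not be $\sigma$-finite, and define $\mathcal E$ by the formula in (2.1) on
$$\mathcal C=\Big\{f\in H^1(D)\cap C_c(\overline D):\int f^2d\kappa<\infty\Big\}.$$
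We say that *the Robin embedding is compact* if $\{f\in\mathcal C:\mathcal E_1(f,f)\le1\}$ is relatively compact in $L^2(D)$. In the setting of [Ma], $\mathcal C$ is a core, so this is the property studied there.

All cubes have sides parallel to the axes. For an open cube $Q$ of side $r$ and compact sets $F\subset\overline D\cap\overline Q$, define
$$\operatorname{Cap}_Q(F)=\inf\Big\{\int_{D\cap Q}(|\nabla g|^2+r^{-2}g^2)\,dx:\ g\in H^1(D)\cap C_c(\overline D),\ g\ge1\text{ on }F\Big\},$$
$$M_\gamma(Q)=\inf\{\kappa(Q\setminus F):\operatorname{Cap}_Q(F)\le\gamma r^{d-2}\}.$$

**Theorem 2.9.** *Fix $0<\gamma<\theta<1$. The Robin embedding is compact if and only if the following holds for every $r>0$: whenever cubes $Q_n$ of side $r$ tend to infinity and satisfy $m(D\cap Q_n)\ge\theta r^d$, we have $M_\gamma(Q_n)\to\infty$.*

**Remark 2.10.** If $D$ is thin at infinity, there are no such sequences of cubes. This gives the compactness theorem of [Ma] without any boundary regularity. If $\sup_x\kappa(B(x,1))<\infty$, then taking $F=\emptyset$ and $\theta$ arbitrarily small shows that thinness is also necessary.

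## 3 Proof of Theorems 2.1–2.3

We use Nikodym's convergence theorem [DS, III.7.4]. If finite measures $\nu_n$ have a finite limit $\nu(A)$ on every measurable set $A$, then $\nu$ is a measure. Consequently $\int f\,d\nu_n\to\int f\,d\nu$ for every bounded measurable $f$. It also follows that
$$f_k\in\mathcal B_b(E),\ f_k\downarrow0\quad\Longrightarrow\quad\sup_n\int f_k\,d\nu_n\to0.\tag{N}$$
Indeed, if $\int f_k\,d\nu<\varepsilon$, then $\int f_k\,d\nu_n<\varepsilon$ for all but finitely many $n$. The remaining indices are handled by increasing $k$.

### 3.1 Proof of Theorem 2.1

We may take $m$ finite in (AC). The next lemma is the classical argument for the continuity of measurable semigroups.

**Lemma 3.1.** *Under (AC), for each finite measure $\mu$, the map $t\mapsto\mu p_t$ is continuous on $(0,\infty)$ in total variation.*

*Proof.* Let $F(t)\in L^1(m)$ be the density of $\mu p_t$. The map $F$ is bounded and weakly measurable, and $L^1(m)$ is separable. By Pettis's theorem, $F$ is Bochner integrable on bounded intervals.

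The kernels contract total variation, so $\|F(u+h)-F(u)\|_1$ is nonincreasing in $u$. Hence, for $t\ge s>0$,
$$\|F(t+h)-F(t)\|_1\le\frac1s\int_0^s\|F(u+h)-F(u)\|_1\,du .$$
The right side tends to $0$ as $h\downarrow0$, by continuity of translation for Bochner integrable functions. ∎

*Proof of Theorem 2.1.* **Step 1: equicontinuity in time.** Fix $s>0$ and set
$$\omega_\delta(x)=\sup_{0\le h\le\delta}\|p_{s+h}(x,\cdot)-p_s(x,\cdot)\|\le2 .$$
By Lemma 3.1, $\omega_\delta\downarrow0$ pointwise as $\delta\downarrow0$, and the supremum may be restricted to rational $h$. Total variation can be computed on a countable generating algebra, so $\omega_\delta$ is measurable.

Let $t\ge2s$, $0\le h\le\delta$ and $0<u<s$. Then
$$\mu_np_{t+h}-\mu_np_t=\mu_np_u\,(p_{s+h}-p_s)\,p_{t-s-u}.$$
The norm of this measure is at most $\int\omega_\delta\,d(\mu_np_u)$. Averaging over $u\in(0,s)$ gives
$$\|\mu_np_{t+h}-\mu_np_t\|\le\frac{e^{\alpha s}}s\int\omega_\delta\,d(\mu_nR_\alpha).\tag{3.1}$$
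Let $\varepsilon(\delta)$ be the supremum over $n$ of the right side. By (N), $\varepsilon(\delta)\to0$ as $\delta\to0$.

**Step 2: convergence on every set.** Fix $t\ge2s$ and put
$$c=\int_t^{t+\delta}e^{-\alpha u}du,\qquad \nu_n=\frac1c\int_t^{t+\delta}e^{-\alpha u}\mu_np_u\,du .$$
By (3.1), $\|\nu_n-\mu_np_t\|\le\varepsilon(\delta)$. For $A\in\mathcal B$,
$$\nu_n(A)=\frac1c\int\big(e^{-\alpha t}p_t\mathbf 1_A-e^{-\alpha(t+\delta)}p_{t+\delta}\mathbf 1_A\big)\,d(\mu_nR_\alpha),$$
which converges as $n\to\infty$. Since $\delta$ is arbitrary, $\mu_np_t(A)$ is a Cauchy sequence. Since $s$ is arbitrary, this holds for every $t>0$.

**Step 3: convergence in norm.** We use the classical argument that a product of two strong Feller kernels is ultra Feller. By Step 2, $\lambda_n=\mu_np_{t/2}$ converges on every set to a finite measure $\lambda$.

Since $\mathcal B$ is countably generated, $p_{t/2}(x,\cdot)$ has a jointly measurable density $p(x,y)$ with respect to $m$. Put $\theta_k(x)=\int(p(x,y)-k)^+m(dy)$, so that $\theta_k\downarrow0$. Then
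$$\|\lambda_np_{t/2}-\lambda p_{t/2}\|\le\int\Big|\int(p(x,y)\wedge k)\,(\lambda_n-\lambda)(dx)\Big|\,m(dy)+\int\theta_k\,d(\lambda_n+\lambda).$$
For fixed $k$, the first term tends to $0$ by dominated convergence. By (N), the second is small uniformly in $n$ when $k$ is large.

Thus $\mu_np_t$ converges in norm, and Step 1 makes the convergence locally uniform in $t$. For the last assertion, apply this conclusion to the sequence $\mu_1,\mu,\mu_2,\mu,\dots$ ∎

### 3.2 Proof of Theorem 2.2

Assume (2) and let $(t_n,x_n)\to(t,x)$ with $t>0$. Apply Theorem 2.1 to the point masses at $x_n$ and $x$. Together with Lemma 3.1, it gives $\|p_{t_n}(x_n,\cdot)-p_t(x,\cdot)\|\to0$. This is (3), which clearly implies (1).

Assume (1). Dominated convergence gives (RSF). Let $\{x_j\}$ be dense in $E$, let $\{q_k\}$ enumerate the positive rationals, and put $m=\sum_{j,k}2^{-j-k}p_{q_k}(x_j,\cdot)$.

If $m(A)=0$, each continuous function $p_{q_k}\mathbf 1_A$ vanishes on a dense set, hence everywhere. Choosing $q_k<t$ gives $p_t\mathbf 1_A=p_{t-q_k}p_{q_k}\mathbf 1_A=0$. So (AC) holds. ∎

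### 3.3 Proof of Theorem 2.3

In case (a), $p_t$ induces a self-adjoint contraction $T_t$ on $L^2(E,m)$, and we take $q=2$. We have $T_t=T_{t/2}^2\ge0$ and $T_{t+h}\le T_t$. Hence $T_t=T_1^{\,t}$, first for rational $t>0$ and then for all $t>0$. So in both cases $t\mapsto T_t$ is continuously differentiable on $(0,\infty)$ in operator norm.

Assume (RSF). By Theorem 2.2 it suffices to prove (AC). For symmetric Hunt processes, the passage from resolvent densities to transition densities is due to Fukushima [FOT, Theorem 4.2.4]. The following argument covers both of our cases.

If $m(A)=0$, then $p_u\mathbf 1_A=0$ a.e. for each $u$. In particular, $p_u$ preserves a.e. inequalities between bounded functions. Also $R_1\mathbf 1_A=0$ a.e., and so everywhere by continuity. Thus $R_1(x,\cdot)\ll m$ for every $x$.

Fix $t>0$. For $m(A)<\infty$, let $g_A$ be a $[0,1]$-valued Borel version of
$$1\wedge\Big(T_{t/2}\mathbf 1_A+\int_{t/2}^t\Big|\frac{d}{dv}T_v\mathbf 1_A\Big|\,dv\Big).$$
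Then $\|g_A\|_q\le C_t\,m(A)^{1/q}$, and $p_v\mathbf 1_A\le g_A$ a.e. for each $v\in[t/2,t]$. Hence $p_t\mathbf 1_A\le p_ug_A$ a.e. for each $u\in(0,t/2)$. Fubini's theorem gives
$$p_t(x,A)\le\frac{2e^{t/2}}t\,R_1g_A(x)\quad\text{for a.e. }x.\tag{3.2}$$

Choose sets $E_k\uparrow E$ of finite measure, and a countable generating algebra $\mathcal A$ containing them. Outside one Borel null set $S_t$, (3.2) holds for all $A\in\mathcal A$ of finite measure.

Let $x\notin S_t$, and let $A\subset E_k$ be a Borel null set. There are $A_j\in\mathcal A$, $A_j\subset E_k$, whose symmetric differences with $A$ tend to zero for the measure $m+p_t(x,\cdot)$. Then $g_{A_j}\to0$ boundedly and in $m$-measure, so $R_1g_{A_j}(x)\to0$. By (3.2), $p_t(x,A)=0$. Thus $p_t(x,\cdot)\ll m$ for $x\notin S_t$.

Let $S$ be the union of the $S_t$ over rational $t>0$. By the semigroup property, $p_v(x,\cdot)\ll m$ for all $x\notin S$ and all $v>0$. If $m(A)=0$, we therefore have $p_v\mathbf 1_A\le\mathbf 1_S$ everywhere. For *every* $x\in E$ and $t>0$,
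$$p_t(x,A)=\frac1t\int_0^tp_u(p_{t-u}\mathbf 1_A)(x)\,du\le\frac{e^t}tR_1(x,S)=0 .$$
This proves (AC). ∎

## 4 Proof of Theorem 2.5

For a strong Feller diffusion, (R.1) follows from (RSF), and (R.2) follows from right continuity at time $0$.

Conversely, assume (R.1) and (R.2). Steps 1 and 2 prove (i). Steps 3 and 4 prove (ii), following the entrance law construction of [AKR].

**Step 1: all bounded data.** Extend $G_\alpha$ to $L^\infty(E,m)$ in the usual way. Let $|f|\le1$, $k>1$, and $\varphi\in C_c(E)$ with $0\le\varphi\le1$. The identity $G_1f=G_kf+(k-1)G_kG_1f$ gives
$$|G_1f-(k-1)G_k(\varphi\,G_1f)|\le k^{-1}+1-kG_k\varphi\quad\text{a.e.}$$
Given $x$ and $\varepsilon>0$, choose $\varphi$ with $\varphi(x)=1$, and then $k$ large. By (R.1) and (R.2), $G_1f$ is then within $\varepsilon$ of a continuous function a.e. near $x$.

It follows that the $m$-averages of $G_1f$ over $B(x,1/n)$ converge at every $x$, and that their limit is a continuous version of $G_1f$. Each average is the integral of $f$ against a finite measure. By Nikodym's theorem, there are finite measures $\rho_x$ such that the continuous version is $x\mapsto\int f\,d\rho_x$, for every $f\in\mathcal B_b(E)$.

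**Step 2: the transition function.** Let $X'$ be a Hunt process associated with the form, with kernels $p'_t$ and $R'_\alpha$. If the form is local, take $X'$ to be a diffusion [FOT, Theorems 7.2.1 and 7.2.2].

For $\varphi\in C_c(E)$, the function $R'_1\varphi$ is a quasi-continuous version of $G_1\varphi$. It therefore equals the continuous version quasi-everywhere. Apply this to a countable uniformly dense family of functions $\varphi$. We obtain a Borel properly exceptional set $N$ such that
$$R_1'(x,\cdot)=\rho_x,\qquad x\in E_0:=E\setminus N$$
(see [FOT, Sections 4.1 and 4.2]).

The restriction of $X'$ to the dense set $E_0$ is symmetric and has (RSF). By Theorems 2.2 and 2.3, it has (AC). If $x_n\in E_0$ and $x_n\to x\in E$, then $\rho_{x_n}\to\rho_x$ on every Borel set. Theorem 2.1, applied on $E_0$, shows that
$$p_t(x,\cdot):=\lim_{y\to x,\ y\in E_0}p_t'(y,\cdot)$$
exists in total variation, locally uniformly in $t$. Interlacing two sequences shows that the limit does not depend on the sequence.

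This extension is jointly continuous, agrees with $p_t'$ on $E_0$, and is carried by $E_0$. The semigroup identity passes to the limit. This proves (i). The resolvent $R_\alpha$ of the extension gives the continuous versions in (R.2).

**Step 3: continuity at time zero.** Assume locality and fix $x\in E$. For $s>0$, start $X'$ at time $s$ with law $p_s(x,\cdot)$, putting the missing mass at $\Delta$. These path laws are consistent in $s$. Kolmogorov's theorem gives a law $P_x$ for a càdlàg Markov process $(X_t)_{t>0}$ in $E\cup\{\Delta\}$ that is continuous on $(0,\zeta)$.

Choose $\psi\in C_c(E)$ with $0\le\psi\le1$ and $\{\psi=1\}=\{x\}$. By (R.2), there are $t_j\downarrow0$ with $\sum_j(1-p_{t_j}\psi(x))<\infty$. Hence $X_{t_j}\to x$ a.s.

For nonnegative $\varphi\in C_c(E)$ and $k\in\mathbb N$, the process $e^{-kt}R_k\varphi(X_t)$ is a bounded right-continuous supermartingale. It has an a.s. limit as $t\downarrow0$. Evaluating along $t_j$ identifies the limit as $R_k\varphi(x)$.

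By (R.2), countably many of the continuous functions $R_k\varphi$ separate the points of $E$. So almost surely, $x$ is the only cluster point of $X_t$ in $E$ as $t\downarrow0$. If $X_t$ did not converge to $x$, it would cross a fixed compact sphere around $x$ at arbitrarily small times. That would give another cluster point. Thus $X_t\to x$, and we set $X_0=x$.

**Step 4: the Hunt property.** We now have a normal, right-continuous Markov process with transition function $p_t$. For $\varphi\in C_c(E)$, the process $R_\alpha\varphi(X_t)$ is right-continuous. Hence $X$ is strong Markov [BG, Theorem I.8.11].

It remains to prove quasi-left continuity. Let $S_n\uparrow S$ be bounded stopping times, and put $Y=\lim_nX_{S_n}$. For $g,\varphi\in C_c(E)$,
$$E_x[g(X_{S_n})\,\alpha R_\alpha\varphi(X_{S_n})]=E_x\Big[g(X_{S_n})\int_0^\infty\alpha e^{-\alpha t}\varphi(X_{S_n+t})\,dt\Big].$$
Let $n\to\infty$ and then $\alpha\to\infty$. We get $E_x[g(Y)\varphi(Y)]=E_x[g(Y)\varphi(X_S)]$.

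The laws of $(Y,Y)$ and $(Y,X_S)$ therefore agree on $E\times E$, so $X_S=Y$ a.s. on $\{Y\in E\}$. On $\{Y=\Delta\}$, continuity before $\zeta$ forces $S\ge\zeta$, so $X_S=\Delta$. ∎

## 5 Proof of Theorem 2.7 and Corollary 2.8

Conformal maps were used to study reflecting Brownian motion on irregular planar domains in [Ch, BCM]. Our criterion is a local relative of the non-trap condition of [BCM].

### 5.1 Necessity

Let $X$ be an associated strong Feller diffusion, and fix $a\in\partial D$ and $\varepsilon>0$. By right continuity, $e^{-t}p_t\mathbf 1(a)>1-\varepsilon$ for some $t>0$.

The continuous function $p_t\mathbf 1_{\{a\}}$ vanishes a.e., so $p_t(a,\{a\})=0$. Hence for some $r_0>0$, the inequality
$$e^{-t}p_t\big(x,\overline D\setminus B(a,r_0)\big)>1-\varepsilon$$
holds at $x=a$. By (SF) it holds for all $x$ near $a$. Its left side is at most $E_x[e^{-\tau_{a,r}}]$ when $r\le r_0$. Thus $\delta(a,r)\le\varepsilon$ for small $r$.

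### 5.2 A comparison principle

Fix $a\in\partial D$ and $r<1$. Put
$$V=\overline D\cap B(a,r),\qquad \mathcal F_V=\{g\in\mathcal F:\tilde g=0\text{ q.e. outside }V\}.$$
Choose $\chi\in C_c^\infty(\mathbb R^2)$ with $0\le\chi\le1$ and $\chi=1$ on $B(a,2)$. Let $w$ be the $\mathcal E_1$-orthogonal projection of $\chi$ onto $\mathcal F_V$, and put $h=\chi-w$.

By [FOT, Theorem 4.3.1] and path continuity, $h(x)=E_x[e^{-\tau_{a,r}}]$ for a.e. $x\in V$. On $D\cap B(a,r)$ we have $\frac12\Delta h=h$. So $h$ and $w$ are smooth there, $w\ge0$, and $\sup w=\delta(a,r)$.

For $0\le g\in\mathcal F_V$ we have $\mathcal E_1(h,g)=0$ and $\mathcal E_1(w,g)=\int\tilde g\,d(m+\kappa)$. Hence, for $\alpha\ge1$,
$$\begin{aligned}
\mathcal E_\alpha(\chi,g)&=\alpha\int g\,dm+\int\tilde g\,d\kappa,\\
\mathcal E_\alpha(w,g)&\ge\int\tilde g\,d(m+\kappa),\qquad
\mathcal E_\alpha(h,g)\le\alpha\int g\,dm .
\end{aligned}\tag{5.1}$$

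Put $W'=\Psi_a(B(1/2))$. Then $\Omega=D\cap W'$ is a Jordan domain. By Carathéodory's theorem, there is a conformal map $\Phi$ from the upper half-plane onto $\Omega$ that extends to a homeomorphism of the closures in the sphere, with $\Phi(0)=a$. Define
$$\Omega_\rho=\Phi(B_+(\rho)),\qquad\Gamma_\rho=\Phi(\{|z|=\rho,\ \operatorname{Im}z>0\}).$$
Choose $\rho_0$ with $\overline{\Omega_{\rho_0}}\subset W'\cap B(a,r)$. For $\rho\le\rho_0$ we have $D\cap\partial\Omega_\rho=\Gamma_\rho$, and $\Omega_\rho$ contains all points of $D$ sufficiently close to $a$.

**Lemma 5.1.** *Let $\rho\le\rho_0$, and let $v\in\mathcal F$ be continuous on $D\cap B(a,r)$ with $v\le0$ on $\Gamma_\rho$. Suppose that for some $\alpha\ge1$, $\mathcal E_\alpha(v,g)\le0$ for all $0\le g\in\mathcal F_V$. Then $v\le0$ on $\Omega_\rho$.*

*Proof.* For $\varepsilon>0$, the function $(v-\varepsilon)^+$ vanishes near each point of $\Gamma_\rho$. So $(v-\varepsilon)^+\mathbf 1_{\Omega_\rho}\in H^1(D)$. Letting $\varepsilon\to0$ shows that $g=v^+\mathbf 1_{\Omega_\rho}\in H^1(D)$.

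Inequalities between quasi-continuous functions that hold a.e. on an open set hold q.e. there. Thus $0\le\tilde g\le|\tilde v|$ and $\tilde v\tilde g=\tilde g^2$ q.e., and $\tilde g=0$ q.e. outside $\overline{\Omega_\rho}$. It follows that $g\in\mathcal F_V$ and $\mathcal E_\alpha(g,g)=\mathcal E_\alpha(v,g)\le0$. ∎

### 5.3 Sufficiency

Assume that $\delta(a,r)\to0$ for every $a\in\partial D$. By Theorem 2.5, it suffices to verify (R.1) and (R.2).

**Proof of (R.1).** Let $0\le f\le1$ have compact support, let $\alpha\ge1$, and put $u=G_\alpha f$. Then $0\le\alpha u\le1$, and $u\in C^1(D)$ by interior regularity.

Let $c_-$ and $c_+$ be the infimum and supremum of $u$ on $\Gamma_\rho$. By (5.1) and $c_-\le\alpha c_-\le1$, Lemma 5.1 applies to both $u-c_+\chi-w$ and $c_-\chi-w-u$. Therefore
$$\operatorname{osc}_{\Omega_\rho}u\le\operatorname{osc}_{\Gamma_\rho}u+2\delta(a,r).$$
The Cauchy–Schwarz inequality and conformal invariance give the Courant–Lebesgue estimate
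$$\int_0^{\rho_0}(\operatorname{osc}_{\Gamma_\rho}u)^2\,\frac{d\rho}\rho\le\pi\int_D|\nabla u|^2dx<\infty .$$
Hence $\liminf_{\rho\to0}\operatorname{osc}_{\Gamma_\rho}u=0$, and the oscillation of $u$ at $a$ is at most $2\delta(a,r)$. Letting $r\to0$ shows that $u$ has a limit at $a$. Since $a$ is arbitrary, $u$ extends continuously to $\overline D$.

**Proof of (R.2).** By linearity and uniform approximation, we may take $\varphi\in C_c^\infty(\mathbb R^2)$ with $0\le\varphi\le1$. Put $u_\alpha=\alpha G_\alpha\varphi$, so that $0\le u_\alpha\le1$.

For $x\in D$, let $Z$ be planar Brownian motion from $x$, and let $\tau$ be its exit time from a small disc around $x$. Itô's formula gives
$$u_\alpha(x)=E\Big[\int_0^\tau\alpha e^{-\alpha t}\varphi(Z_t)\,dt+e^{-\alpha\tau}u_\alpha(Z_\tau)\Big]\longrightarrow\varphi(x).$$

Now let $a\in\partial D$. Since $\varphi\in\mathcal F$, we have $u_\alpha\to\varphi$ in the $\mathcal E_1$-norm. Consider $(u_\alpha-\varphi)\circ\Phi$ on the half-annulus $\{\rho_0/2<|z|<\rho_0,\ \operatorname{Im}z>0\}$. It tends to zero boundedly in measure, and its Dirichlet integral tends to zero. So it tends to zero in $H^1$.

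By Fubini's theorem and the one-dimensional Sobolev inequality, there are $\rho(\alpha)\in(\rho_0/2,\rho_0)$ such that
$$\varepsilon_\alpha:=\sup_{\Gamma_{\rho(\alpha)}}|u_\alpha-\varphi|\to0 .$$
Put $b_+=\sup_{B(a,r)}\varphi+\varepsilon_\alpha$ and $b_-=(\inf_{B(a,r)}\varphi-\varepsilon_\alpha)^+$. By (5.1), Lemma 5.1 applies to $u_\alpha-b_+\chi$ and to $b_-h-u_\alpha$. Hence
$$b_-\,(1-\delta(a,r))\le u_\alpha(a)\le b_+ .$$
Letting $\alpha\to\infty$ and then $r\to0$ gives $u_\alpha(a)\to\varphi(a)$. This proves Theorem 2.7. ∎

### 5.4 Proof of Corollary 2.8

Take $a=0$. For small $\varepsilon$, the map $(s,y)\mapsto(\varepsilon s,\psi(\varepsilon s)+\varepsilon y)$ verifies Condition 2.6. For small $r$, put
$$b(x)=\chi(x)\,\big[4r^2-(x_2+r)^2+2C(r-x_2)\big]^+ .$$
Then $0\le b\in\mathcal F$. On $B(r)$, $b$ depends only on $x_2$, with $\partial_2b\le-2C$ and $\partial_2^2b=-2$.

For $0\le g\in\mathcal F\cap C_c(V)$, integration by parts on vertical lines gives
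$$\mathcal E_1(b,g)\ge\mathcal E^0(b,g)\ge C\int g\,d\lambda+\int g\,dm\ge\mathcal E_1(w,g).$$
The part of the form on $V$ is regular [FOT, Theorem 4.4.3]. So $\mathcal E_1(w-b,g)\le0$ for all $0\le g\in\mathcal F_V$. Taking $g=(w-b)^+\in\mathcal F_V$ gives $w\le b$. Thus $\delta(a,r)\le4r^2+4Cr$, and Theorem 2.7 applies. ∎

## 6 Proof of Theorem 2.9

**Necessity.** Suppose the condition fails for some $r$, and fix $\gamma<\gamma'<\theta'<\theta$. Then there are cubes $Q_n\to\infty$ of side $r$ with $m(D\cap Q_n)\ge\theta r^d$, compact sets $F_n$, and functions $g_n\in H^1(D)\cap C_c(\overline D)$ with $g_n\ge1$ on $F_n$, such that
$$\sup_n\kappa(Q_n\setminus F_n)<\infty,\qquad\int_{D\cap Q_n}(|\nabla g_n|^2+r^{-2}g_n^2)\,dx\le\gamma'r^{d-2}.$$
Let $\eta_n\in C_c^\infty(Q_n)$ be translates of one function, with $0\le\eta_n\le1$ and $m(Q_n\setminus\{\eta_n=1\})\le(\theta-\theta')r^d$.

The function $f_n=\eta_n(1-g_n^+)^+$ takes values in $[0,1]$ and vanishes outside $Q_n\setminus F_n$. So $f_n\in\mathcal C$, and $\mathcal E_1(f_n,f_n)$ is bounded. On $D\cap\{\eta_n=1\}$ we have $f_n\ge1-|g_n|$. Hence
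$$\|f_n\|_{L^2(D)}\ge(\sqrt{\theta'}-\sqrt{\gamma'})\,r^{d/2}.$$
The supports of the $f_n$ tend to infinity, so no subsequence converges in $L^2(D)$.

**Sufficiency.** Suppose the embedding is not compact. By Lemma 7.2, applied to $f^\pm$, and the Kolmogorov–Riesz theorem, the unit ball of $\mathcal C$ is relatively compact in $L^2(D\cap B(R))$ for every $R$. So there are $\varepsilon>0$ and nonnegative $f_n\in\mathcal C$ with
$$\mathcal E_1(f_n,f_n)\le1,\qquad\int_{D\setminus B(n)}f_n^2\,dx\ge\varepsilon .$$
The measure $\nu_n=(|\nabla f_n|^2+f_n^2)\mathbf 1_D\,dx+f_n^2\kappa$ has mass at most $2$. Sum over the unit lattice cubes that meet $\mathbb R^d\setminus B(n)$. One of them, say $P_n$, must satisfy
$$0<\nu_n(3P_n)\le\frac{2\cdot3^d}\varepsilon\int_{D\cap P_n}f_n^2\,dx ,$$
where $3P_n$ is the concentric open cube of side $3$.

Normalize $f_n$ in $L^2(D\cap P_n)$. Multiply it by a translate of a fixed cutoff that equals $1$ on $P_n$ and is supported in $3P_n$. Then translate $P_n$ to the origin, and write $D_n$ and $\kappa_n$ for the translates of $D$ and $\kappa$. We obtain nonnegative functions $u_n\in H^1(D_n)\cap C_c(\overline{D_n})$, supported in a fixed cube, with
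$$\int_{D_n}u_n^2\,dx\ge1,\qquad\int_{D_n}(|\nabla u_n|^2+u_n^2)\,dx+\int u_n^2\,d\kappa_n\le K,$$
where $K$ does not depend on $n$.

The constant in Lemma 7.2 does not depend on the domain. So, along a subsequence, $u_n\mathbf 1_{D_n}\to u$ in $L^2(\mathbb R^d)$, with $u\ge0$ and $u\ne0$. We may also assume that $|\nabla u_n|^2\mathbf 1_{D_n}dx$ converges weakly to a finite measure $\mu$.

By the differentiation theorem, there is a point $x$ with $c=u(x)>0$ such that the cubes $Q$ of side $r$ centred at $x$ satisfy
$$\int_Q|u-c|^2dy=o(r^d),\qquad\mu(\overline Q)=O(r^d)\qquad(r\to0).$$
Put $F_n=\overline Q\cap\overline{D_n}\cap\{u_n\le c/2\}$. Take $\xi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\overline Q$. The function $2(\xi-u_n/c)$ is at least $1$ on $F_n$. Computing capacity relative to $D_n$, we get
$$\limsup_n\operatorname{Cap}_Q(F_n)\le\frac4{c^2}\Big(\mu(\overline Q)+r^{-2}\int_Q|u-c|^2dy\Big)=o(r^{d-2}).$$
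We also have
$$\limsup_nm(Q\setminus D_n)\le c^{-2}\int_Q|u-c|^2dy=o(r^d),\qquad\kappa_n(Q\setminus F_n)\le\frac{4K}{c^2}.$$
Fix a sufficiently small $r$ and undo the translations. For large $n$, we obtain cubes $Q_n\to\infty$ of side $r$ with $m(D\cap Q_n)\ge\theta r^d$ and $M_\gamma(Q_n)\le4K/c^2$. So the condition fails. ∎

## 7 Proof of auxiliary lemmas and an example

**Lemma 7.1.** *Under Condition 2.6, $(\mathcal E^0,H^1(D))$ is regular on $L^2(\overline D,m)$.*

*Proof.* Restrictions of $C_c^\infty(\mathbb R^2)$ are uniformly dense in $C_c(\overline D)$. It remains to approximate $f\in H^1(D)$ in $H^1$.

By truncation and a partition of unity, we may assume that $f$ is bounded and vanishes outside a compact subset of either $D$ or a set $W'$ from Section 5.2. In the first case, mollify.

In the second case, let $\Theta$ map the unit disc conformally onto $\Omega=D\cap W'$. It extends to a homeomorphism of the closures. The function $f\circ\Theta$ is bounded and belongs to $H^1(B(1))$. Approximate it in $H^1$ and a.e. by uniformly bounded functions $F_j$ that are continuous on the closed disc.

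Then $F_j\circ\Theta^{-1}\to f$ in $H^1(\Omega)$, by conformal invariance and dominated convergence. Multiplying by a function in $C_c^\infty(W')$ that equals $1$ on the support of $f$ gives approximants in $H^1(D)\cap C_c(\overline D)$. ∎

The next lemma uses the slicing argument behind Maz'ya's inequality [Mz]. The use of $f^2\mathbf 1_D$ as a function of bounded variation in Robin problems appears in [BuG].

**Lemma 7.2.** *In the setting of Theorem 2.9, let $0\le f\in\mathcal C$ and $v=f\mathbf 1_D$. For each coordinate vector $e_i$ and each $h\in\mathbb R$,*
$$\|v(\cdot+he_i)-v\|_{L^2(\mathbb R^d)}^2\le C(\beta_0)\,|h|\,\mathcal E_1(f,f).$$

*Proof.* On almost every line $\ell$ parallel to $e_i$, the function $f^2$ is absolutely continuous on each component of $\ell\cap D$ and continuous up to its endpoints. Each endpoint lies in $\partial D$ and is an endpoint of at most two components. Summing over the components gives
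$$\int_\ell|v^2(\cdot+he_i)-v^2|\le|h|\Big(\int_{\ell\cap D}|\partial_i(f^2)|+2\sum_{z\in\ell\cap\partial D}f(z)^2\Big).$$
By Eilenberg's inequality [F, 2.10.25], the upper integral of the last sum over all such lines is at most $\int f^2d\sigma\le\beta_0^{-1}\int f^2d\kappa$. To conclude, use $|\partial_i(f^2)|\le f^2+|\nabla f|^2$, and $|s-t|^2\le|s^2-t^2|$ for $s,t\ge0$. ∎

**Example 7.3.** Let $D=\{x_2>\psi(x_1)\}$ and $\kappa=0$, where
$$\psi(s)=-\sum_{n\ge2}\frac1n\Big(1-e^{n^3}\Big|s-\frac1n\Big|\Big)^+ .$$
The function $\psi$ is continuous, so reflecting Brownian motion on $\overline D$ is strong Feller by Corollary 2.8.

Let $S_n$ be the $n$-th triangle of $D$ below the horizontal axis, and put $f_n=|x_2|\mathbf 1_{S_n}\in H^1(D)$. Then
$$m(S_n)=\frac{e^{-n^3}}n,\qquad\|f_n\|_2^2=\frac{m(S_n)}{6n^2},\qquad\mathcal E^0(f_n,f_n)=3n^2\|f_n\|_2^2 .$$
Apply Jensen's inequality to the spectral measure of $f_n$. For all $t,\alpha>0$ and $1\le p<\infty$, we get
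$$\frac{(T_tf_n,f_n)}{\|f_n\|_1^2}\ge\frac{e^{-3n^2t}}{m(S_n)}\to\infty,\qquad
\frac{(G_\alpha f_n,f_n)}{\|f_n\|_p\|f_n\|_1}\ge\frac{m(S_n)^{-1/p}}{6(\alpha+3n^2)}\to\infty .$$
So the heat kernel is unbounded near the origin at every time, and the resolvent is not bounded from $L^p$ to $L^\infty$ for any finite $p$. The same estimates hold for the part of the process on any neighbourhood of the origin. Thus neither global nor local ultracontractivity holds in this example.
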